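\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\p}{\partial}
\newcommand{\A}{\mathcal{A}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\res}{res}

\begin{document}
\title{Completeness of the Orlov-Schulman symmetries of the Manakov-Santini hierarchy and its multidimensional extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the Orlov-Schulman symmetries exhaust the symmetries of the Manakov-Santini (MS) hierarchy and of its $(N+2)$-dimensional extension for every $N$. A symmetry of even a single Lax-Sato flow, with components smooth in the independent variables and finitely many jet variables, comes from a unique formal vector field. This determines the full symmetry algebra of any finite set of flows and of the whole hierarchy. For the MS system and the self-dual conformal structure equations we find all solutions of the linearised equations in the covering defined by the formal wave functions.
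\end{abstract}

\section{Introduction}
The aim of this work is to show that the Manakov-Santini (MS) hierarchy has no infinitesimal symmetries other than the Orlov-Schulman ones. Symmetries of this type first appeared for the KP hierarchy \cite{OS}. Their analogues are known for the dispersionless KP (dKP) hierarchy \cite{TT,T95} and for the hyper-K\"ahler hierarchy \cite{T90}.

The MS system \cite{MS06,MS07} and the self-dual conformal structure (SDCS) system give local forms of the Einstein-Weyl and conformal self-duality equations \cite{DFK}. They belong to the cases $N=1$ and $N=2$ of a hierarchy built on general vector fields in $N+1$ variables \cite{BDM,B09}. Bogdanov constructed Orlov-Schulman symmetries for $N=1$ in \cite{B25} and for $N=2$ in \cite{B26}. These papers give a homomorphism from a Lie algebra of vector fields into the algebra of symmetries. They do not determine its kernel or decide whether other symmetries exist.

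We specify the appropriate algebra of vector fields and prove that the homomorphism is an isomorphism for every $N$. This holds for any nonempty finite set of flows (Theorem~\ref{main}) and for the whole hierarchy (Theorem~\ref{full}). No polynomiality, homogeneity or common bound on the differential order is assumed. For the MS and SDCS systems themselves, we show that every solution of the linearised system which depends on finitely many coefficients of the wave functions and their derivatives is of Orlov-Schulman type (Theorem~\ref{shadow}).

Point symmetries of these systems, in several forms, were computed in \cite{BEGP,KS1,KS2}. Algebras of nonlocal symmetries were described in \cite{BKMV} for some linearly degenerate three-dimensional equations, whose Lax pairs contain no derivative in the spectral variable. To our knowledge, completeness has not been established before for the MS or the SDCS hierarchy.

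We use several known ideas. Symmetries are treated as derivations of a differential ring, as in \cite{T95}. Linearised equations are written through the adjoint action of the Lax fields, as in \cite{MaS}. Arbitrary functions of a time arise from functions of $M/L^d$, as for the KP and dKP equations \cite{OW,MM}. Passing from a symmetry to its linearisation is the first step of the symmetry approach \cite{MSS}. The main new step is to prove that this linearisation is a differential operator in the spectral variable as well. The required vector field is then read off from its symbol.

\section{The MS hierarchy and its extensions}
Let $N\geq1$. The indices $a,b,c$ run from $0$ to $N$, and $j,k$ from $1$ to $N$. We put $x^0=p$, $x^k=t^k_0$ and consider the formal series
\begin{equation}
\Phi^a=x^a+\sum_{m\geq1}u^a_mp^{-m},\quad
\Psi^0=L=\Phi^0,\quad
\Psi^k=M^k=\Phi^k+\sum_{n\geq1}t^k_nL^n .
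\end{equation}
Fix a nonempty finite set $S$ of pairs $\alpha=(k,n)$ with $n\geq1$. We keep the times $t_\alpha=t^k_n$, $\alpha\in S$, and set the other higher times to zero.

Let $\A$ be the algebra of smooth real functions of the $x^k$, the $t_\alpha$ and finitely many jet variables $u^a_{m,I}$, which stand for $\p_x^Iu^a_m$. We call $m$ the \emph{level} and $|I|$ the \emph{order} of such a variable. Let $D_k$ be the total derivative in $x^k$, and $D_0=\p_p$. If $f\in\A$ depends on the jet variables, $D_k$ raises its order by exactly one. In particular, $D_kf=0$ is possible only when $f$ is free of them.

Denote by $\g$ the Lie algebra of vector fields $U=\sum U^aD_a$ with $U^a\in\A((p^{-1}))$. Nonnegative and negative powers of $p$ split it into subalgebras, $\g=\g_+\oplus\g_-$. The matrix $D_b\Phi^a=\delta^a_b+O(p^{-1})$ is invertible, and hence so is $D_b\Psi^a$. Thus a vector field is determined by its values on $\Psi$, and there are commuting fields $E_a$ with
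\[
E_a\Psi^b=\delta_a^b .
\]
For $k\geq1$ we also have $E_k\Phi^b=\delta^b_k$. So $E_k=D_k+O(p^{-1})$, with coefficients polynomial in the jet variables alone. The Lax-Sato equations \cite{BDM,B09} are
\begin{equation}\label{LS}
\frac{\p\Psi}{\p t_\alpha}=V_{\alpha+}\Psi,\qquad V_\alpha=L^nE_k,\qquad \alpha=(k,n),
\end{equation}
or equivalently $\p\Phi/\p t_\alpha=-V_{\alpha-}\Phi$. For $N=1$,
\[
E_0=\frac{M_x\p_p-M_pD_x}{\{L,M\}},\quad
E_1=\frac{L_pD_x-L_x\p_p}{\{L,M\}},\quad \{L,M\}=L_pM_x-L_xM_p,
\]
and (\ref{LS}) is the MS hierarchy.

\subsection*{Symmetries and the linearised flows}
An evolutionary derivation is an operator $\delta=\sum D^I(\delta u^a_m)\,\p/\p u^a_{m,I}$ with arbitrary components $\delta u^a_m\in\A$. It acts on series and vector fields through their coefficients. For $U\in\g$ we define an evolutionary derivation $\delta_U$ by
\begin{equation}\label{deltaU}
\delta_U\Phi=-U_-\Phi,\qquad\text{equivalently}\qquad \delta_U\Psi=-U_-\Psi .
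\end{equation}
Since $D_b\Phi^a=\delta^a_b+O(p^{-1})$, this identifies $\g/\g_+\simeq\g_-$ with the space of all evolutionary derivations. The total derivative along the flow (\ref{LS}) is $D_\alpha=\p/\p t_\alpha+\delta_{V_\alpha}$, where from now on $\p/\p t_\alpha$ acts on explicit dependence only. A \emph{symmetry} is an evolutionary derivation commuting with all $D_\alpha$, $\alpha\in S$.

We introduce the Lax fields, which annihilate $\Psi$, and their adjoint action,
\[
X_\alpha=D_\alpha-V_{\alpha+},\qquad
\nabla_\alpha U=[X_\alpha,U]=D_\alpha U-[V_{\alpha+},U].
\]
Note that $\nabla_\alpha$ preserves $\g_+$, so it acts on $\g/\g_+$.

Let $U\in\g_-$. Then $\delta_U+U$ annihilates $\Psi$, and so does
\[
[X_\alpha,\delta_U+U]=[D_\alpha,\delta_U]+\delta_UV_{\alpha+}+\nabla_\alpha U .
\]
The first term on the right is evolutionary, say $\delta_W$ with $W\in\g_-$. By (\ref{deltaU}), $W=\delta_UV_{\alpha+}+\nabla_\alpha U$. The two projections of this equality give
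\begin{equation}\label{lin}
[D_\alpha,\delta_U]=\delta_{\nabla_\alpha U},\qquad
\delta_UV_{\alpha+}=-(\nabla_\alpha U)_+ .
\end{equation}
The first formula extends to all $U\in\g$. Thus $\delta_U$ is a symmetry if and only if $\nabla_\alpha U\in\g_+$ for all $\alpha\in S$. The same argument applied to $[\delta_U+U,\delta_W+W]$ gives
\begin{equation}\label{br}
[\delta_U,\delta_W]=\delta_{\,\delta_UW-\delta_WU+[U,W]},\qquad U,W\in\g_- .
\end{equation}

\section{The Orlov-Schulman symmetries}
A \emph{wave function} is a series $F\in\A((p^{-1}))$ with $X_\alpha F=0$ for all $\alpha\in S$. A \emph{wave field} is an element $U\in\g$ with $\nabla_\alpha U=0$ for all $\alpha\in S$. The vector field $\nabla_\alpha E_a$ annihilates $\Psi$ and therefore vanishes. Hence the wave fields are exactly
\begin{equation}\label{wavefield}
U=\sum_aF^aE_a,\qquad F^a\ \text{wave functions}.
\end{equation}
By (\ref{lin}), each of them gives a symmetry $\delta_U$, called an Orlov-Schulman symmetry. For $N=1,2$ this is the construction of \cite{B25,B26}. The choice $U=V_\beta$ gives $[D_\alpha,D_\beta]=0$. Then $[X_\alpha,X_\beta]$ is a vector field annihilating $\Psi$, so it vanishes too.

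\subsection*{Wave functions}
Let $d_k$ be the largest $n$ with $(k,n)\in S$, and $d_k=0$ if there is none. Put
\[
\zeta^k=M^kL^{-d_k}=t^k_{d_k}+O(p^{-1}).
\]
For $f\in C^\infty(\R^N)$ we define $f(\zeta)\in\A[[p^{-1}]]$ by Taylor expansion at the point $(t^1_{d_1},\dots,t^N_{d_N})$.

\begin{lemma}\label{wave}
The wave functions are exactly the series
\begin{equation}\label{F}
F=\sum_{s\leq s_0}f_s(\zeta)L^s,\qquad f_s\in C^\infty(\R^N),
\end{equation}
and the functions $f_s$ are determined by $F$.
\end{lemma}
The series (\ref{F}) are wave functions by the chain rule. Conversely, let $F=fp^s+O(p^{s-1})$ be a wave function. For $(k,n)\in S$, and also for $n=0$ with $D_{k,0}=D_k$, we have
\[
D_{k,n}F=(L^nE_k)_+F=L^nE_kF+O(p^{s-1}).
\]
The case $n=d_k$ gives $E_kF=O(p^{s-d_k})$. The cases $n<d_k$ then give $D_{k,n}f=0$. Some $d_k$ is positive, so $D_kf=0$ for this $k$, and $f$ is free of jet variables. Consequently $f$ depends only on $t^1_{d_1},\dots,t^N_{d_N}$. Subtracting $f(\zeta)L^s$ and repeating, we obtain (\ref{F}). Uniqueness follows by comparing leading coefficients, Q.E.D.

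\subsection*{Commutation relations}
Let $U,W$ be wave fields. The derivation $\delta_U+U_-$ annihilates $\Psi$. It therefore commutes with the $E_a$ and, by Lemma~\ref{wave}, annihilates all wave functions. Hence $\delta_UW=-[U_-,W]$. We substitute this in (\ref{br}) and use $[U_+,W_+]_-=0$ to get
\begin{equation}\label{hom}
[\delta_U,\delta_W]=-\delta_{[U,W]} .
\end{equation}

\section{Completeness of the Orlov-Schulman symmetries}
\begin{theorem}\label{main}
For any $N\geq1$ and any nonempty finite set $S$ of flows, every symmetry equals $\delta_U$ for exactly one wave field $U$. Thus $U\mapsto-\delta_U$ is an isomorphism from the Lie algebra of vector fields $\sum F^a\,\p/\p\Psi^a$ with coefficients of the form \eqref{F} onto the Lie algebra of all symmetries.
\end{theorem}

In the proof we fix one flow $\alpha=(k,n)\in S$ and write $V$, $X$, $\nabla$ without the index $\alpha$.

\subsection*{Structure of one flow}
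Consider $p^{-n}V=(L/p)^nE_k$ as a power series in $p^{-1}$. We invert the matrix $D_b\Phi^a$ by the geometric series. For $m\geq1$, the coefficient of $p^{-m}$ in $p^{-n}V$ is then seen to be
\begin{equation}\label{coef}
-\sum_a(D_ku^a_m)D_a+\text{terms of level less than }m .
\end{equation}
All coefficients are polynomials in jet variables of order at most one. It follows that $V_+$ has level at most $n$, and that the equation $D_\alpha\Phi=-V_-\Phi$ reads
\begin{equation}\label{chain}
D_\alpha u^a_m=D_ku^a_{m+n}+P^a_m ,
\end{equation}
where $P^a_m$ has order at most one and level less than $m+n$.

Let $f$ be a polynomial in $p$ whose coefficients have level at most $m$, with $m\geq1$. Variables of level $m+n$ enter $Xf$ only through the first term of (\ref{chain}). Hence
\begin{equation}\label{top}
\frac{\p (Xf)}{\p u^a_{m+n,I+e_k}}=\frac{\p f}{\p u^a_{m,I}},
\end{equation}
where $e_k$ is the unit multi-index.

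\subsection*{Invariant tensors polynomial in $p$}
We extend $\nabla$ to tensor densities in the variables $x^0,\dots,x^N$ by the formula $\nabla\sigma=D_\alpha\sigma-\mathcal L_{V_+}\sigma$. Here the Lie derivative is computed with the derivatives $D_a$.

\begin{lemma}\label{rigid}
Let $\sigma$ be a tensor density of weight $w$, with $r$ upper and $s$ lower indices and components in $\A[p]$. If $\nabla\sigma=0$ and $s-r+(N+1)w\neq0$, then $\sigma=0$.
\end{lemma}
Since $\sigma$ is polynomial in $p$, its level is at most $m$ for some $m\geq1$. A component of $\nabla\sigma$ is $X$ applied to a component of $\sigma$, plus products of components of $\sigma$ with the functions $D_bV^a_+$. These products have level less than $m+n$. By (\ref{top}), $\sigma$ does not depend on the variables of level $m$. By descent it does not depend on any jet variables.

The identity $\p\sigma/\p t_\alpha=\mathcal L_{V_+}\sigma$ therefore holds with the same $\sigma$ for all functions $u^a_m(x)$. We take $u^a_n=\varepsilon g^a(x^1,\dots,x^N)$ and all other $u^a_m=0$. Then
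\[
V_+=p^n\p_k-\varepsilon\sum_a(\p_kg^a)\p_a .
\]
So $\sigma$ is invariant under $\p/\p t_\alpha-p^n\p_k$ and under all fields $h(x^1,\dots,x^N)\p_a$. The latter include the translations, so the components of $\sigma$ do not depend on $x^0,\dots,x^N$. Moreover, $\sigma$ is invariant under
\[
(\ad\p_p)^{n-1}[x^k\p_p,\,p^n\p_k]=n!\,(x^k\p_k-p\p_p)
\]
(no summation) and under each $x^j\p_j$. Hence it is invariant under the Euler field $\sum_ax^a\p_a$. This field multiplies a constant tensor density by $s-r+(N+1)w$, Q.E.D.

\medskip
If $U$ is a wave field with $\delta_U=0$, then $U\in\g_+$, and Lemma~\ref{rigid} gives $U=0$. This proves the uniqueness in Theorem~\ref{main}.

\subsection*{Recovering the spectral variable}
\begin{lemma}\label{gen}
There is a nonzero polynomial $q$ in the jet variables such that $qp$ belongs to the subring of $\A[p]$ generated by $\A$ and the elements $X^ix^j$, $i\geq1$, $1\leq j\leq N$.
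\end{lemma}
For $n=1$ we have $Xx^k=-p+D_ku^k_1$ and can take $q=1$. Let $n\geq2$. Let $K$ be the field of rational functions of the jet variables, and $K_m$ its subfield of level at most $m$, with $K_0=\R$. Let $\mathcal B\subset K[p]$ be the $K$-algebra generated by the elements $X^ix^j$ of the lemma. It is stable under $X$, because $Xf=D_\alpha f+\sum_j(Xx^j)D_jf$ for $f\in K$. It suffices to show that $p\in\mathcal B$ and then to clear denominators.

The algebra $\mathcal B$ contains $h=-Xx^k=V^k_+$, which is monic of degree $n$. Since $K[p]$ is a finitely generated $K[h]$-module, so is $\mathcal B$. Hence $\mathcal B$ is spanned over $K$ by $\mathcal B\cap K_m[p]$ for some $m$. Gaussian elimination gives a basis of $\mathcal B$ consisting of monic polynomials $b_e\in K_m[p]$ of distinct degrees $e\in\Lambda$, such that $b_e-p^e$ contains no power of $p$ with exponent in $\Lambda$. Every nonzero element of $\mathcal B$ has its degree in $\Lambda$.

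The existence of this basis shows that $\mathcal B$ is stable under differentiation in variables of level greater than $m$. If $m\geq1$, formula (\ref{top}) then gives $\p b_e/\p u^a_{m,I}\in\mathcal B$. This polynomial contains no power with exponent in $\Lambda$, so it is zero. Thus all $b_e$ lie in $K_{m-1}[p]$, and by descent in $\R[p]$.

Consequently $\mathcal B$ is stable under differentiation in every jet variable. By (\ref{coef}), the derivative of $h$ in the variable $D_ku^k_{n-1}$ is $-p$ plus an element of $K$. Hence $p\in\mathcal B$, Q.E.D.

\subsection*{The linearisation of a symmetry}
Let $\delta=\delta_U$, $U\in\g_-$, be any symmetry. Its components have bounded order. Indeed, let $r\geq1$ bound the orders of $\delta u^a_m$ for $m\leq n$. From (\ref{chain}),
\[
D_k\,\delta u^a_{m+n}=D_\alpha\,\delta u^a_m-\delta P^a_m .
\]
By induction on $m$ the right-hand side has order at most $r+1$, so $\delta u^a_{m+n}$ has order at most $r$. By (\ref{deltaU}), the coefficients of $U$ also have order at most $r$.

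We define a linear operator on $\g/\g_+\simeq\g_-$ by
\begin{equation}\label{ell}
\ell W=\delta_WU-[U,W],\qquad W\in\g_- .
\end{equation}
Under the identification $W\leftrightarrow\delta_W$, formulae (\ref{lin}) and (\ref{br}) say that $\ad D_\alpha$ acts as $\nabla$ and $\ad\delta$ acts as $\delta-\ell$. These two operators commute, since $[D_\alpha,\delta]=0$. Also $[\nabla,\delta]W=[\delta V_+,W]$. Using (\ref{lin}) again, we obtain
\begin{equation}\label{key}
[\nabla,\ell]=\ad Z,\qquad Z=\delta V_+=-\nabla U\in\g_+ .
\end{equation}

Write elements of $\g/\g_+$ as $W=\sum_{m\geq1}W_mp^{-m}$, $W_m\in\A^{N+1}$. Multiplication by $p$ acts on them as the shift $(pW)_m=W_{m+1}$. Let $\mathcal O$ be the algebra of operators $T$ of the form
\[
(TW)_m=\sum_iT_{mi}W_i ,
\]
where each sum is finite and the $T_{mi}$ are matrix differential operators in $D_1,\dots,D_N$ over $\A$, with a common bound on their orders. The coefficients of $\delta_W\Phi=-W\Phi$ contain no derivatives of $W$, so the bound on the order of $U$ gives $\ell\in\mathcal O$.

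Let $\mathcal D$ be the algebra of matrix differential operators in $D_0,\dots,D_N$ with coefficients in $\A[p]$. It acts faithfully on $\g/\g_+$, as one sees by applying an operator to $W_mp^{-m}$ with $m$ large. Thus $\mathcal D$ is a subalgebra of $\mathcal O$.

\begin{lemma}\label{local}
If $\ell\in\mathcal O$ and $[\nabla,\ell]\in\mathcal D$, then $\ell\in\mathcal D$.
\end{lemma}
The commutative ring $\A[p]\otimes_\R\A[p]$ acts on $\mathcal O/\mathcal D$ by $(f\otimes g)T=fTg$. Let $\mathcal I$ be the annihilator of the class of $\ell$. The commutator with $\nabla$ preserves $\mathcal O$ and $\mathcal D$, kills this class, and satisfies $[\nabla,f]=Xf$. Hence $\mathcal I$ is stable under the derivation $\theta=X\otimes1+1\otimes X$. So is its radical $\sqrt{\mathcal I}$, because $\theta^s(h^s)\equiv s!\,(\theta h)^s$ modulo $h$. Therefore
\[
\mathcal C=\{f\in\A[p]:\ f\otimes1-1\otimes f\in\sqrt{\mathcal I}\,\}
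\]
is a subring stable under $X$.

The commutator with a function $f\in\A$ lowers the common bound on the orders of an operator in $\mathcal O$. So $(\ad f)^s\ell=0$ for large $s$, and $\A\subset\mathcal C$. By Lemma~\ref{gen}, both $q$ and $qp$ lie in $\mathcal C$, whence
\[
(q\otimes1)(p\otimes1-1\otimes p)\in\sqrt{\mathcal I}.
\]
This means that $q^s(\ad p)^s\ell\in\mathcal D$ for some $s$. Every element of $\mathcal D$ is killed by a power of $\ad p$, and $q$ is not a zero divisor in $\A$. Hence $(\ad p)^{s'}\ell=0$ for some $s'$.

It remains to show that this property implies $\ell\in\mathcal D$. If $T\in\mathcal O$ commutes with $p$, then $(TW)_m=(Tp^{m-1}W)_1$, so $T=\sum_iT_{1i}p^{i-1}\in\mathcal D$. In general, $[p,\ell]\in\mathcal D$ by induction on $s'$. The map $\ad p:\mathcal D\to\mathcal D$ is onto, so $\ell$ differs from an element of $\mathcal D$ by an operator commuting with $p$, Q.E.D.

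\subsection*{Construction of the wave field}
By (\ref{key}) and Lemma~\ref{local}, the operator (\ref{ell}) belongs to $\mathcal D$. Let $s$ be its total order in $D_0,\dots,D_N$. Its principal symbol $\sigma$ is a tensor with $s+1$ upper indices and one lower index, polynomial in $p$. Principal symbols are compatible with Lie derivatives, so $[\nabla,\ell]$ has order at most $s$ and its symbol of order $s$ is $\nabla\sigma$.

The operator $\ad Z$ has order at most one. If $s\geq2$, equation (\ref{key}) gives $\nabla\sigma=0$, and then $\sigma=0$ by Lemma~\ref{rigid}, a contradiction. Thus
\[
(\ell W)^a=\sum_{b,c}\sigma^{ac}_bD_cW^b+\text{terms of order zero},
\qquad (\nabla\sigma)^{ac}_b=\delta^a_bZ^c .
\]
Contracting $a$ with $b$, we find that the polynomial field
\[
Y=\frac1{N+1}\sum_{a,c}\sigma^{ac}_aD_c\in\g_+
\]
satisfies $\nabla Y=Z=-\nabla U$. The operator $\ell$, and hence $Y$, does not depend on the chosen flow. So $\nabla_\alpha(U+Y)=0$ for every $\alpha\in S$. We have found a wave field $U+Y$ with $\delta_{U+Y}=\delta$. Together with Lemma~\ref{wave} and (\ref{hom}), this proves Theorem~\ref{main}, Q.E.D.

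\medskip
The proof also applies when each variable ranges over an open interval. (In Lemma~\ref{rigid} the identity for $\sigma$ is polynomial in the jet variables, so it extends to all their values.) Thus Theorem~\ref{main} holds locally as well.

\subsection*{Infinitely many times}
For the whole hierarchy some finiteness condition is necessary. If arbitrary formal series in the times were allowed, any time-independent $\delta$ would give the symmetry $\exp(-\sum t_\alpha\ad\delta_{V_\alpha})\delta$. In line with the convention of \cite{B25}, we require only that the components belong to $\A$ whenever all but finitely many times vanish. Precisely, let $S_d=\{(k,n):1\leq n\leq d\}$. A symmetry of the whole hierarchy is a sequence of symmetries $\delta^{(d)}$ of the sets $S_d$, $d\geq1$, such that $\delta^{(d+1)}$ restricts to $\delta^{(d)}$ at $t^1_{d+1}=\dots=t^N_{d+1}=0$.

\begin{theorem}\label{full}
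The map $U\mapsto-\delta_U$ is an isomorphism onto the symmetry algebra of the whole hierarchy from the Lie algebra of fields $\sum F^aE_a$ with coefficients of the form
\begin{equation}\label{entire}
F=\sum_{J\in\mathbb Z_{\geq0}^N}c_J(L)M^J,\qquad c_J\in\R((L^{-1})),\qquad
\lim_{|J|\to\infty}\frac{\deg c_J}{|J|}=-\infty .
\end{equation}
\end{theorem}
Here $\deg0=-\infty$. In other words, the coefficients are entire functions of $M$ over the field $\R((L^{-1}))$.

For the set $S_d$ we have $M^k=O(p^d)$. So the series (\ref{entire}) converges in $\A((p^{-1}))$ to a wave function for every $d$, and such fields give symmetries.

Conversely, let $U^{(d)}$ be the wave field of $\delta^{(d)}$. By the uniqueness in Theorem~\ref{main}, $U^{(d+1)}$ restricts to $U^{(d)}$. Fix $a$ and put $F^{(d)}=U^{(d)}\Psi^a$. By Lemma~\ref{wave},
\[
F^{(d+1)}=\sum_{s\leq s_d}f_s(ML^{-d-1})L^s
\]
for some $s_d$. When the times $t^k_{d+1}$ vanish, each $f_s$ is replaced by its Taylor series at zero. Hence
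\[
F^{(d)}=\sum_Jc^{(d)}_J(L)M^J,\qquad \deg c^{(d)}_J\leq s_d-(d+1)|J| .
\]
Now set all higher times and all jet variables to zero. We obtain the series $\sum c_J^{(d)}(p)x^J$, in which each power of $p$ has a coefficient polynomial in $x^1,\dots,x^N$. By compatibility it does not depend on $d$. Thus the $c_J$ are uniquely determined and satisfy the above bound for every $d$, which gives (\ref{entire}), Q.E.D.

\section{Nonlocal symmetries of the MS and SDCS systems}
For $N=1$ and $S=S_2$, put $(x,y,t)=(t^1_0,t^1_1,t^1_2)$, $u=u^0_1$, $v=u^1_1$. The Lax fields satisfy
\begin{equation}\label{MSLax}
\begin{aligned}
X_1&=D_y-pD_x+v_xD_x+u_x\p_p,\\
X_2-pX_1&=D_t-pD_y+(v_y-u)D_x+u_y\p_p ,
\end{aligned}
\end{equation}
and $[X_1,X_2]=0$ is the MS system
\begin{equation}\label{MS}
\begin{aligned}
u_{xt}&=u_{yy}+(uu_x)_x+v_xu_{xy}-u_{xx}v_y,\\
v_{xt}&=v_{yy}+uv_{xx}+v_xv_{xy}-v_{xx}v_y .
\end{aligned}
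\end{equation}
For $N=2$ and $S=S_1$, the Lax fields are
\begin{equation}\label{SDLax}
X_k=D_{k,1}-pD_k+\sum_a(D_ku^a_1)D_a,\qquad k=1,2,
\end{equation}
and $[X_1,X_2]=0$ is the SDCS system for $u^0_1,u^1_1,u^2_1$, in the three-component form used in \cite{B26}. We put $d=2$ in the first case and $d=1$ in the second.

For these systems the $u^a_m$ with $m\geq2$ are nonlocal variables, which define a covering in the sense of \cite{KV}. A \emph{shadow} is a solution $(\phi^a)$ of the linearised system with $\phi^a\in\A$, where $\phi^a$ is the variation of $u^a_1$. Every local generalised symmetry gives a shadow. The definition does not require any action on the nonlocal variables, so Theorem~\ref{main} does not apply directly. We write $\res$ for the coefficient of $p^{-1}$.

\begin{theorem}\label{shadow}
The shadows of the MS and SDCS systems are exactly
\[
\phi^a=\delta_Uu^a_1=-\res U^a,
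\]
where $U$ is a wave field given by finite sums
\begin{equation}\label{AB}
UL=\sum_{s\geq-1}A_s(\zeta)L^s,\qquad
U\zeta^k=\sum_{s\geq-d-1}B^k_s(\zeta)L^s .
\end{equation}
The smooth functions $A_s$, $B^k_s$ are arbitrary, and the shadow determines them uniquely.
\end{theorem}
We prove this by extending each shadow to a symmetry. The possible obstructions are conservation laws, so we consider these first.

\subsection*{Conservation laws}
We use two standard facts on functions of free jet variables, with the higher times as parameters \cite[Theorem 4.7 and Section 5.4]{Olver}. First, a function is a divergence $\sum_jD_jh^j$ if and only if all its variational derivatives vanish. Second, for $N=2$ the equality $D_1g_2=D_2g_1$ implies $g_1=D_1h$, $g_2=D_2h$ for some $h$.

\begin{lemma}\label{cons}
For any $N$ and any flow $\alpha$, if $f\in\A$ and $D_\alpha f$ is a divergence, then $f$ is a divergence.
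\end{lemma}
Write $\equiv$ for equality modulo divergences. If $gh\equiv0$ for all $h\in\A$, then $g=0$: take for $h$ a variable $u^a_m$ of level higher than that of $g$, and compute the variational derivative in it.

Integration by parts gives $\omega_a\in\A[p]$ such that
\[
\delta_Wf\equiv\langle\omega,W\rangle:=\res\sum_a\omega_aW^a\qquad\text{for all }W\in\g/\g_+ .
\]
By (\ref{lin}) and the assumption, $D_\alpha\langle\omega,W\rangle\equiv\langle\omega,\nabla W\rangle$. We regard $\omega$ as a covector density of weight one. The Lie derivative of the scalar density $\rho=\sum\omega_aW^a$ is $\sum_aD_a(V^a_+\rho)$, and its residue is a divergence. Hence
\[
D_\alpha\langle\omega,W\rangle\equiv\langle\nabla\omega,W\rangle+\langle\omega,\nabla W\rangle .
\]
It follows that $\nabla\omega=0$, and $\omega=0$ by Lemma~\ref{rigid}. Since $\delta_W$ is an arbitrary evolutionary derivation, all variational derivatives of $f$ vanish, Q.E.D.

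\medskip
In the MS case let us write $D_1=D_x$, $D_2=D_y$. Then for both systems
\begin{equation}\label{exact}
D_1g_2=D_2g_1\quad\Longrightarrow\quad g_1=D_1h,\ \ g_2=D_2h\ \text{ for some }h\in\A .
\end{equation}
For the SDCS system this is the second fact above. For the MS system, Lemma~\ref{cons} gives $g_1=D_xh$. Then $g_2-D_yh$ is killed by $D_x$, so it is a function of $y,t$ only. We add its primitive in $y$ to $h$.

\subsection*{Extension of a shadow}
Put $\kappa=p$ for the MS system and $\kappa=0$ for the SDCS system. By (\ref{MSLax}) and (\ref{SDLax}), the operators $X_1$ and $X_2-\kappa X_1$ equal $-pD_1$ and $-pD_2$, up to terms that do not raise the degree in $p$.

We first show that any system
\begin{equation}\label{inh}
X_1H=G_1,\quad X_2H=G_2,\qquad\text{where}\quad X_1G_2=X_2G_1,
\end{equation}
is solvable in $\A((p^{-1}))$. Put $G_2'=G_2-\kappa G_1$ and write
\[
G_1=-g_1p^s+O(p^{s-1}),\qquad G_2'=-g_2p^s+O(p^{s-1}).
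\]
The compatibility condition reads $X_1G_2'+(X_1\kappa)G_1=(X_2-\kappa X_1)G_1$, with $X_1\kappa\in\A$. Its coefficient of $p^{s+1}$ is $D_1g_2=D_2g_1$. Take any $h$ given by (\ref{exact}). Subtracting $X_i(hp^{s-1})$ from $G_i$, $i=1,2$, preserves compatibility and lowers $s$ by one. Iteration gives a solution $H=hp^{s-1}+O(p^{s-2})$.

Now let $(\phi^a)$ be a shadow. Let $Z_1,Z_2\in\g_+$ be the variations of $V_{1+},V_{2+}$ obtained from (\ref{MSLax}) or (\ref{SDLax}). Explicitly,
\[
Z_1=-\sum_a(D_1\phi^a)D_a,\qquad
Z_2-\kappa Z_1=-\sum_a(D_2\phi^a)D_a+(d-1)\phi^0D_1 .
\]
The linearised system is $\nabla_1Z_2=\nabla_2Z_1$. Hence the equations
\begin{equation}\label{dotPsi}
X_i\dot\Psi^a=Z_i\Psi^a,\qquad i=1,2,
\end{equation}
satisfy the compatibility condition in (\ref{inh}). For $a=0$ we have $s=0$ and $g_i=D_i\phi^0$. So there is a solution $\dot L=\dot\Phi^0=\phi^0p^{-1}+O(p^{-2})$.

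For $a=j\geq1$ we substitute $\dot\Psi^j=\dot\Phi^j+\sum_nn\,t^j_nL^{n-1}\dot L$. This gives the compatible equations
\[
X_\alpha\dot\Phi^j=Z_\alpha\Phi^j-n\,\delta^j_kL^{n-1}\dot L,\qquad\alpha=(k,n)\in S .
\]
Again $s=0$ and $g_i=D_i\phi^j$. The only case in which the last term contributes is that of $G_2'$ for the MS system, where
\[
G_2'=(Z_2-pZ_1)\Phi^1-(2L-p)\dot L=(\phi^0-D_y\phi^1)-\phi^0+O(p^{-1}).
\]
So there is a solution $\dot\Phi^j=\phi^jp^{-1}+O(p^{-2})$.

Define $W\in\g_-$ by $W\Phi=-\dot\Phi$. Then $W\Psi=-\dot\Psi$, and (\ref{dotPsi}) says that $\nabla_iW=-Z_i\in\g_+$. Thus $\delta_W$ is a symmetry with $\delta_Wu^a_1=\phi^a$. By Theorem~\ref{main}, $\delta_W=\delta_U$ for a wave field $U$. Conversely, every symmetry gives a shadow.

It remains to find the wave fields with zero shadow. If $\delta_Uu^a_1=0$ for all $a$, then $\delta_UV_{\alpha+}=0$. By (\ref{lin}), $\nabla_\alpha U_-=0$, so $\nabla_\alpha U_+=0$, and $U_+=0$ by Lemma~\ref{rigid}. Hence the shadow vanishes exactly when $U\Phi=O(p^{-2})$. Since
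\[
U\zeta^k=L^{-d}\,U\Phi^k+O(p^{-2})\,UL
\]
and $d\leq2$, this is equivalent to $UL=O(p^{-2})$ and $U\zeta^k=O(p^{-d-2})$. A wave field is specified by arbitrary wave functions $UL$, $U\zeta^k$. By Lemma~\ref{wave}, the fields (\ref{AB}) therefore form a complement to the fields with zero shadow. This proves Theorem~\ref{shadow}, Q.E.D.

\section{Examples}
\subsection{Autonomous symmetries of one flow}
Let $S=\{\alpha\}$, $\alpha=(k,n)$, and consider a symmetry whose components do not contain $x^j$ or $t_\alpha$ explicitly. Let $U=\sum F^aE_a$ be its wave field. Then $U_-$ has no explicit dependence on these variables either.

The derivations $\p/\p x^j-E_j$ and $\p/\p t_\alpha-V_\alpha$ annihilate $\Psi$, so they commute with $U$. Hence the wave fields $[E_j,U]$ and $[V_\alpha,U]$ lie in $\g_+$, and they vanish by Lemma~\ref{rigid}. The first condition gives $F^a\in\R((L^{-1}))$, and the second then gives $F^0=0$. Thus
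\[
U=\sum_jc^j(L)E_j,\qquad c^j\in\R((L^{-1})).
\]
So the autonomous symmetries of any one flow commute with each other. They are the linear combinations of translations in $x$, flows of the hierarchy, and shifts of the $M^j$ by series in negative powers of $L$. In particular, each flow determines the whole hierarchy.

\subsection{Symmetries of the MS system with arbitrary functions}
For the system (\ref{MS}) we have $\zeta=t+yL^{-1}+xL^{-2}+O(L^{-3})$. With $A=UL$ and $B=U\zeta$ as in (\ref{AB}), the general shadow is
\[
\delta u=\res\frac{BL_x-A\zeta_x}{\{L,\zeta\}},\qquad
\delta v=\res\frac{A\zeta_p-BL_p}{\{L,\zeta\}} .
\]
The lowest terms of (\ref{AB}) give point symmetries with an arbitrary function $f=f(t)$:
\[
\begin{array}{c|c|c|c}
A&B&\delta u&\delta v\\ \hline
f(\zeta)L^{-1}&0&-f&-yf\\
0&f(\zeta)L^{-3}&0&-f\\
0&f(\zeta)L^{-2}&fu_x&fv_x-yf'\\
0&f(\zeta)L^{-1}&fu_y+yf'u_x&fv_y+yf'v_x-xf'-\frac12y^2f''
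\end{array}
\]
For $f$ not a polynomial, these symmetries do not extend to the whole hierarchy, since the series (\ref{entire}) have coefficients polynomial in $x,y,t$. Thus the MS system requires the larger class of wave functions (\ref{F}). The Galilean transformation and the scalings of \cite{B25} are generated by $E_0$, $ME_1$ and $LE_0$, which are of the form (\ref{entire}).

\begin{thebibliography}{99}
\bibitem{OS} A.Yu. Orlov and E.I. Schulman, Additional symmetries for integrable equations and conformal algebra representation, Lett. Math. Phys. 12 (1986) 171--179.

\bibitem{TT} K. Takasaki and T. Takebe, SDiff(2) KP hierarchy, Int. J. Mod. Phys. A 7, Suppl. 1B (1992) 889--922.

\bibitem{T95} K. Takasaki, Symmetries and tau function of higher dimensional dispersionless integrable hierarchies, J. Math. Phys. 36 (1995) 3574--3607.

\bibitem{T90} K. Takasaki, Symmetries of hyper-K\"ahler (or Poisson gauge field) hierarchy, J. Math. Phys. 31 (1990) 1877--1888.

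\bibitem{MS06} S.V. Manakov and P.M. Santini, The Cauchy problem on the plane for the dispersionless Kadomtsev-Petviashvili equation, JETP Lett. 83 (2006) 462--466.

\bibitem{MS07} S.V. Manakov and P.M. Santini, A hierarchy of integrable PDEs in 2+1 dimensions associated with 2-dimensional vector fields, Theor. Math. Phys. 152 (2007) 1004--1011.

\bibitem{DFK} M. Dunajski, E.V. Ferapontov and B. Kruglikov, On the Einstein-Weyl and conformal self-duality equations, J. Math. Phys. 56 (2015) 083501.

\bibitem{BDM} L.V. Bogdanov, V.S. Dryuma and S.V. Manakov, Dunajski generalization of the second heavenly equation: dressing method and the hierarchy, J. Phys. A 40 (2007) 14383--14393.

\bibitem{B09} L.V. Bogdanov, A class of multidimensional integrable hierarchies and their reductions, Theor. Math. Phys. 160 (2009), arXiv:0810.2397.

\bibitem{B25} L.V. Bogdanov, The Orlov-Schulman symmetries of the Manakov-Santini hierarchy, Lobachevskii J. Math. 46 (2025) 5753--5762.

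\bibitem{B26} L.V. Bogdanov, Orlov-Schulman symmetries of the self-dual conformal structure equations, arXiv:2604.19282.

\bibitem{BEGP} M.S. Bruz\'on, P.G. Est\'evez, M.L. Gandarias and J. Prada, 1+1 spectral problems arising from the Manakov-Santini system, arXiv:1009.1736.

\bibitem{KS1} B. Kruglikov and E. Schneider, Differential invariants of self-dual conformal structures, arXiv:1605.01447.

\bibitem{KS2} B. Kruglikov and E. Schneider, Differential invariants of Einstein-Weyl structures in 3D, arXiv:1802.00702.

\bibitem{BKMV} H. Baran, I.S. Krasil'shchik, O.I. Morozov and P. Voj\v{c}\'ak, Nonlocal symmetries of integrable linearly degenerate equations: a comparative study, Teoret. Mat. Fiz. 196 (2018) 169--192, arXiv:1611.04938.

\bibitem{MaS} M. Marvan and A. Sergyeyev, Recursion operators for dispersionless integrable systems in any dimension, arXiv:1107.0784.

\bibitem{OW} A.Yu. Orlov and P. Winternitz, $P_\infty$ algebra of KP, free fermions and 2-cocycle in the Lie algebra of pseudodifferential operators, arXiv:solv-int/9701008.

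\bibitem{MM} L. Mart\'{\i}nez Alonso and M. Ma\~nas, Additional symmetries and solutions of the dispersionless KP hierarchy, arXiv:nlin/0302009.

\bibitem{MSS} A.V. Mikhailov, A.B. Shabat and V.V. Sokolov, The symmetry approach to classification of integrable equations, in: What is Integrability? (Springer, 1991) 115--184.

\bibitem{KV} I.S. Krasil'shchik and A.M. Vinogradov, Nonlocal trends in the geometry of differential equations: symmetries, conservation laws, and B\"acklund transformations, Acta Appl. Math. 15 (1989) 161--209.

\bibitem{Olver} P.J. Olver, Applications of Lie Groups to Differential Equations, 2nd ed. (Springer, 1993).
\end{thebibliography}
\end{document}
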